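# A short proof of the Chong–Todorov theorem on testing for rough volatility

Claude

*Autonomous unpublished manuscript*

## 1. Background and contribution

Chong and Todorov [CT] test for rough volatility with a self-normalized autocovariance of increments of spot log-variance estimates. Their main theorem is Theorem 3.2, extended to noisy prices in Theorem 3.3 (arXiv numbering). It says that the statistic is asymptotically standard normal under semimartingale volatility and diverges to $-\infty$ under rough volatility.

As far as I know, theirs is the only proof. The local estimators come from [JT, LLL], and the recent papers [LLYZ, L] study other functionals of them. The sequel [CT2], which I know only by title, concerns purely discontinuous prices.

The proof in [CT] expands each estimate about a random block mean. This leaves five kinds of terms in each factor of the autocovariance, which are removed by successive martingale arguments and explicit leverage computations. The present proof makes three simplifications.

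1. The null case is reduced to two estimates for a **single pair of blocks**. Both follow by expanding about a point known before the pair starts.
2. The borderline terms are handled by **one parity lemma**, which also gives stable convergence. No leverage term is computed. The continuity assumptions of [CT] on the drift and on the diffusion coefficients of volatility and noise become unnecessary.
3. The alternative is reduced to a law of large numbers for a **stationary Gaussian sequence**.

The noisy and noise-free theorems are proved together, and no lemma of [CT] is used.

**The assertion of [CT] under the alternative is false as printed.** Section 7 gives one counterexample to consistency and one to the rate. I prove that assertion with corrected hypotheses, and Section 2 lists every addition.

The exponential martingale, the split into signal and sampling error, and the cancellation of second moments between blocks already appear in [CT]. Parity is a classical tool for stable limits; see [JP].

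## 2. Statement

### Model and statistic

Let $W$ be a Brownian motion and $\mu$ a Poisson measure with intensity $dt\,\lambda(dz)$, relative to $(\mathcal F_t)$. Let $\tilde\mu$ be the compensated measure, and let
$$dx_t=\alpha_tdt+\sigma_tdW_t+\int\gamma(t,z)\,\tilde\mu(dt,dz)+\int\Gamma(t,z)\,\mu(dt,dz).$$
Put $c=\sigma^2$ and $\varphi_t(\nu)=\int(e^{\mathrm i\nu\gamma(t,z)}-1-\mathrm i\nu\gamma(t,z))\lambda(dz)$.

At times $t_i=i\Delta\le T$, with $\Delta=\Delta_n\to0$, we observe
$$y_i=x_{t_i}+\Delta^\varpi\rho_{t_i}\chi_i .$$
Here $\varpi\ge0$ and $\rho$ is adapted. The sequence $\chi$ is stationary, $m$-dependent and independent of $\mathcal F_\infty$, with mean 0, variance 1 and all moments. Set
$$a=\Delta^{(1/2-\varpi)_+},\quad b=\Delta^{(\varpi-1/2)_+},\quad \varsigma=E(\chi_1-\chi_0)^2,\quad \Sigma_t=a^2c_t+b^2\varsigma\rho_t^2,\quad \Sigma_t^0=\lim_n\Sigma_t .$$

Let $\theta=\theta_n>0$ converge to $\theta_0<\infty$, with $\theta_0=0$ if $\varpi\le1/2$. The integers $k\asymp p$ satisfy
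$$k\le p-m-1,\qquad k\sqrt\Delta=o(\theta^4),\qquad k\Delta^{1/2-\iota}\to\infty\ \text{ for all }\iota>0 .$$
With $h=p\Delta$, these conditions give
$$k=\Delta^{-1/2+o(1)},\quad h=\Delta^{1/2+o(1)},\quad\theta=\Delta^{o(1)},\quad h=o(\theta^4\sqrt\Delta),\quad kh=o(\theta^8).\tag{1}$$
The number of days $T$ is even, and $M=1/(2h)$ is an integer.

Block $l$ consists of the indices $(l-1)p<i\le(l-1)p+k$, and "avg" denotes an average over a block. Pair $j$ consists of blocks $2j-1$ and $2j$ and starts at $s_j=(2j-2)h$. Let
$$\mathcal G_j=\mathcal F_{s_{j+1}}\vee\sigma(\chi_i:i\le2jp-m-1).$$
In pair $j$, with $u_j=\theta/\sqrt{\hat\eta_j}$, define
$$e_i=\exp\big(\mathrm iu_ja(y_i-y_{i-1})/\sqrt\Delta\big),\qquad L_l=\operatorname{avg}e_i,\qquad D_j=\log\frac{\log|L_{2j}|}{\log|L_{2j-1}|}.$$
The statistic of [CT], whose $\eta^n_j$ is $\hat\eta_j/a^2$, is
$$\hat T=\frac{\sum_{j\in\mathcal J}P_j(D)}{\big(\sum_{j\in\mathcal J}P_j(D)^2\big)^{1/2}},\qquad P_j(D)=(D_j-D_{j-M})(D_{j-1}-D_{j-1-M}).$$
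The set $\mathcal J$ contains all pairs in even-numbered days except the first pair of each such day.

The noise-free case is $\rho=0$, $\varpi=1$ and $\mathcal G_j=\mathcal F_{s_{j+1}}$. There, $k\le p$ replaces $k\le p-m-1$.

### Hypotheses

Below, $K$ is a constant and $\omega$ is a nondecreasing function with $\omega(0+)=0$. If $\theta_0=0$, we require $\omega(\delta)=O(\delta^\iota)$ for some $\iota>0$. The variable $u$ ranges over an arbitrary compact set, on which $K$ and $\omega$ may depend.

**(A)** The processes $\alpha,c,\rho,\varphi(1)$ are bounded, and $\Sigma^0\ge1/K$. Also $(\gamma^2+|\Gamma|)\wedge1\le J(z)$ with $\int J\,d\lambda<\infty$.

**(U)** The variable $\hat\eta_j\in[1/K,K]$ is $\mathcal G_{j-1}$-measurable. Moreover $\max_jE|\hat\eta_j-\eta_{s_j}|\to0$ for an adapted, stochastically continuous process $\eta$.

**(H0)** We have $c\ge1/K$, and the following hold.

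- The processes $c$, $\delta\varphi(u/\sqrt\delta)$ for $\delta<1$, and $\rho$ (only if $\varpi\le3/4$) are each the sum of a drift and a martingale. The drift and the predictable bracket have densities bounded by $K$. For $\delta\varphi(u/\sqrt\delta)$, the bracket density is at most $\omega(\delta)$.
- If $\theta_0=0$, then $(|\gamma|^{2-\iota}+|\Gamma|^{1-\iota})\wedge1\le J$ for some $\iota>0$.
- If $\varpi<1/2$, then $(\chi_i-\chi_{i-1})^2$ has positive long-run variance.

For the alternative, fix a three-dimensional Brownian motion $\mathbf W$. Call $X$ *rough of index* $H\in(0,1/2)$ if $X=f(v)$, where $f$ has two bounded derivatives and
$$v_t=v_0+K_H^{-1}\int_0^t(t-r)^{H-1/2}\sigma^v_r\cdot d\mathbf W_r+\tilde v_t .$$
Here $K_H$ is the normalizing constant of fractional Brownian motion, and $\sigma^v$ is predictable, bounded and $L^2$-continuous. The remainder satisfies $\|\tilde v_t-\tilde v_s\|_2=o(|t-s|^H)$ uniformly; it absorbs the smooth kernel $g_0$ of [CT]. Write $\beta^X=f'(v)\sigma^v$.

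**(H1)** The following three conditions hold.

(a) The process $c$ is rough of index $H$. If $\varpi\le(1+H)/2$, then $\rho$ is rough of some index $H_\rho$.

(b) Put $\pi_n=a^2h^H+b^2h^{H_\rho}$, omitting the second term if $\varpi>(1+H)/2$. By (1), $\vartheta=\lim a^2h^H/\pi_n$ exists, and it is 0 or 1 unless $\varpi=1/2$ and $H=H_\rho$. We require
$$\beta_t:=\big(\vartheta\beta^c_t+2(1-\vartheta)\varsigma\rho_t\beta^\rho_t\big)/\Sigma^0_t\ne0 .$$

(c) For $\delta'\le\delta<1$ and $|t-s|\le\delta$,
$$\Big\|\sup_u\delta'\big|\varphi_t(u/\sqrt{\delta'})-\varphi_s(u/\sqrt{\delta'})\big|\Big\|_2\le\delta^H\omega(\delta).$$

Call a process *$H$-regular* if it is the sum of a continuous process with increments $O(|t-s|^H)$ in every $L^q$ and an Itô semimartingale with bounded characteristics and jumps.

**(M)** The remainders of $c$ and, where applicable, $\rho$ are $H$-regular and $H_\rho$-regular, respectively. The supremum in (c) is at most $\omega(\delta)|X_t-X_s|$ for some $H$-regular vector process $X$.

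> **Theorem.** Assume (A) and (U).
>
> (i) Under (H0), $\hat T\to N(0,1)$, $\mathcal F_\infty$-stably.
>
> (ii) Under (H1) and (M), $\hat T\to-\infty$ at the exact rate $h^{-1/2}$: in probability, $-\sqrt h\,\hat T$ is positive, bounded and bounded away from zero.
>
> (iii) Under (H1) without (M), we still have $\hat T\to-\infty$ in probability if the paths of $c$, and of $\rho$ when $\varpi\le1/2$, have one-sided limits.

Thus the one-sided test has its nominal asymptotic size and is consistent.

### Relation to the hypotheses of [CT]

**Localization.** The bounds of [CT] hold up to stopping times $\tau\uparrow\infty$. The conclusions are local, and the reduction to global bounds is the routine one of [JP, §4.4.1], with which their proof also begins.

Under the null, one stops the coefficients, discards jumps that take $c$ or $\rho$ out of a compact range, and clips $\hat\eta_j$. Bounds assumed in probability become almost sure along subsequences. As usual, compensators of big jumps count as drift. Under the alternative, it suffices to stop the stochastic integrals and take norms on $\{\tau>T\}$.

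**Two tacit conditions.** I make explicit the lower bound on $\Sigma^0$ under the alternative and the positive long-run variance when $\varpi<1/2$. The proof in [CT] divides by $\Sigma^0$ in Lemma A.4. It also divides by the limit variance of Lemma A.2, which is zero without the second condition.

**Two corrections, both under the alternative.**

- [CT] assume (c) only for $\delta'=|t-s|=\delta$ and deterministic $u$. They use it with different scales and random $u$, as stated here. Consistency fails under the printed condition. Their Example 2 satisfies (c), because there $\delta'\varphi(u/\sqrt{\delta'})$ is Lipschitz in the jump scale and intensity with a constant tending to zero.
- The rate fails under their $L^2$ bounds alone, which is why (M) is added. It covers the remainders they name: smoother fractional processes, Itô semimartingales with jumps, and sums of these. Part (iii) keeps their $L^2$ bounds and adds a path condition, which I do not claim is necessary.

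## 3. One block

Fix a pair $j$, and write $s=s_j$, $u=u_j\asymp\theta$ and $I_i=[t_{i-1},t_i]$. Let
$$E'=E[\,\cdot\mid\mathcal G_{j-1}],\qquad \tilde E=E[\,\cdot\mid\mathcal G_{j-1}\vee\mathcal F_\infty].$$
Under $E'$, the variable $u$ is a constant. By $m$-dependence, $\tilde E$ simply integrates out the noise of the pair. In Sections 3 and 4, norms are taken under $E'$. The symbols $O$ and $o$ are uniform in the indices, the time and the outcome.

Let $\nu=ua/\sqrt\Delta$. The characteristic exponent of $x$ at frequency $\nu$ is
$$\psi_t=\mathrm i\nu\alpha_t-\tfrac12\nu^2c_t+\varphi_t(\nu)+\int e^{\mathrm i\nu\gamma}(e^{\mathrm i\nu\Gamma}-1)\,d\lambda .$$
By (A) and dominated convergence, the last two terms are bounded for bounded $\nu$, and are $o(\nu^2)$ and $o(\nu)$ as $\nu\to\infty$. (The bound on $\varphi(1)$ controls $\int\gamma1_{|\gamma|>1}d\lambda$.) Hence
$$\Delta\psi_t=\kappa_t+O(\sqrt\Delta),\qquad \kappa_t=-\tfrac12u^2a^2c_t+\Phi_t,\qquad\Phi_t=\Delta\varphi_t(\nu)=o(\theta^2).\tag{2}$$
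By Itô's formula,
$$Z_i=\exp\Big(\mathrm i\nu(x_{t_i}-x_{t_{i-1}})-\int_{I_i}\psi_tdt\Big)$$
is the terminal value of a bounded martingale that starts from 1 at time $t_{i-1}$.

Let $\Psi(r,r')$ be the characteristic function of $r\chi_1-r'\chi_0$ at $ub$. Since $\theta b\to0$,
$$\log\Psi(r,r')=-\tfrac12u^2b^2E(r\chi_1-r'\chi_0)^2+o(\theta^2b^2)\quad\text{in }C^2\text{ on compact sets}.\tag{3}$$
Define
$$\Lambda_i=e^{\int_{I_i}\psi_tdt}\,\Psi(\rho_{t_i},\rho_{t_{i-1}}),\qquad \ell_t=e^{\kappa_t}\Psi(\rho_t,\rho_t)=e^{-u^2\Sigma_t/2}+o(\theta^2),\qquad\ell=\ell_s.\tag{4}$$
Then $\tilde Ee_i=Z_i\Lambda_i$. With $\xi_i=(e_i-Z_i\Lambda_i)+(Z_i-1)\ell_{t_{i-1}}$, either block of the pair satisfies
$$L=\bar\ell+V+R,\qquad\bar\ell=\operatorname{avg}\ell_{t_{i-1}},\quad V=\operatorname{avg}\xi_i,\quad R=\operatorname{avg}Z_i(\Lambda_i-\ell_{t_{i-1}}).\tag{5}$$

The $\xi_i$ are bounded. They are centred given $\mathcal G_{j-1}$, $\mathcal F_{t_{i-1}}$ and $(\chi_l)_{l\le i-m-2}$, so they are martingale differences along each residue class modulo $m+2$. Burkholder's inequality gives
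$$\|V\|_q\le C_qk^{-1/2}\qquad(q<\infty).\tag{6}$$
The other terms are controlled by the bounded quantity
$$d(r,t)=a^2|c_t-c_r|+b^2|\rho_t-\rho_r|+\theta^{-2}|\Phi_t-\Phi_r| .$$
Indeed, (2) and (3) give
$$|\ell_t-\ell|\le C\theta^2d(s,t),\qquad |R|\le C\sqrt\Delta+C\theta^2\operatorname{avg}\Big(d(t_{i-1},t_i)+\frac1\Delta\int_{I_i}d(t_{i-1},t)\,dt\Big).\tag{7}$$

**Lemma 1.** Suppose that $c$, and $\rho$ if $\varpi\le1/2$, have one-sided limits. Then there is $C$ such that, with probability tending to one, $-\theta^{-2}\log|L|\in[1/C,C]$ for all blocks.

*Proof.* By (6) and (1), $E\max|V|^4\le C/(hk^2)=o(\theta^8)$, where the maximum is over blocks. A path with one-sided limits oscillates by more than a given amount on only boundedly many $I_i$. So (7) gives $\max|R|=o(\theta^2)$ almost surely. Now use (4) and (5). ∎

The lemma applies in all three parts of the theorem. Choose $g\in C_c^\infty(0,\infty)$ equal to $\log$ on a large enough compact interval, and put $G(z)=g(-\theta^{-2}\log|z|)$. **We may and do redefine** $D_j=G(L_{2j})-G(L_{2j-1})$.

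The function $G$ is smooth on $\mathbb C$, with derivatives of order $r$ bounded by $C\theta^{-2r}$. Since $G$ is radial, Taylor's formula reads
$$G(\ell(1+z))=G(\ell)+g_1\Re z+g_2(\Re z)^2+\tfrac12g_1(\Im z)^2+O(\theta^{-6}|z|^3).\tag{8}$$
The coefficients $g_1=1/\log|\ell|=O(\theta^{-2})$ and $g_2=O(\theta^{-4})$ are $\mathcal G_{j-1}$-measurable and are the same for both blocks.

## 4. The null: one pair of blocks

Replacing $W$ by $\int\operatorname{sign}(\sigma)dW$, we may take $\sigma=\sqrt c$. By Girsanov's theorem we may also take $\alpha=0$. Indeed, $\alpha/\sigma$ is bounded, so the change of measure preserves (A), (U) and (H0). Stable convergence is invariant under this change.

Write $w_i=(W_{t_i}-W_{t_{i-1}})/\sqrt\Delta$. We use two further symbols.

- $\varepsilon$ denotes any deterministic sequence that is $o(\theta^r)$ for every $r$. Positive powers of $\Delta$ and of $\omega(\Delta)$ qualify.
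- $\bar o(x)$ denotes $\delta_jx$, where $\delta_j$ is $\mathcal G_{j-1}$-measurable and $h\sum_jE\delta_j^2\to0$.

**Lemma 2 (parity).** Let $X$ be a square-integrable $(\mathcal F_t)$-martingale not depending on $n$. There are $\delta_i\ge0$ with $\operatorname{avg}\delta_i=\bar o(1)$ such that
$$|E'[\phi(w_i)X_t]|\le\|\phi(w_i)\|_2\,\delta_i\sqrt\Delta$$
for every $t$ and every even function $\phi$ with $E'\phi(w_i)=0$. The function $\phi$ may depend on $\mathcal G_{j-1}$.

*Proof.* Write $X=\int\upsilon\,dW+X^\perp$ with $X^\perp$ orthogonal to $W$. Itô's representation gives $\phi(w_i)=\int_{I_i}F_rdW_r$. Therefore
$$E'[\phi(w_i)X_t]=E'\int_{I_i\cap[0,t]}F_r\upsilon_r\,dr .$$
For $X=W$ this vanishes by symmetry. We may therefore subtract from $\upsilon$ its time average $\bar\upsilon_j$ over the previous pair, with $\bar\upsilon_1=0$. Cauchy–Schwarz gives the bound with
$$\delta_i^2=\Delta^{-1}E'\int_{I_i}(\upsilon_r-\bar\upsilon_j)^2dr .$$
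These step processes converge to $\upsilon$ in $L^2(P\otimes dr)$, so $\operatorname{avg}\delta_i=\bar o(1)$. ∎

**Proposition 3.** There are $\mathcal G_j$-measurable variables $\zeta_j$ such that
$$\|\sqrt kD_j-\zeta_j\|_2=o(1),\qquad E'[\sqrt kD_j]=\bar o(\sqrt h).\tag{9}$$
They have the following properties.

- $E'\zeta_j=0$, and $\|\zeta_j\|_q\le C_q$ for every $q$.
- $\max_jE|E'\zeta_j^2-q_{s_j}|\to0$ for a bounded, positive, adapted and stochastically continuous process $(q_t)$.
- $E'[\zeta_jX_{s_{j+1}}]=\bar o(\sqrt h)$ for every bounded $(\mathcal F_t)$-martingale $X$.

*Proof.* **Step 1: freezing the coefficients.** By (H0) and $\alpha=0$, we have $\Phi=O(\varepsilon)$, and the remainder in (2) is $O(\varepsilon\sqrt\Delta)$. If $\varpi>3/4$, then $b^2=O(h)$. So in all cases, for $r\le t$ in the pair,
$$\|d(r,t)\|_2\le C\sqrt{\Delta+t-r},\qquad b\|\rho_t-\rho_s\|_2\le C\sqrt h .$$
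Put $B=L-\ell-V$. Then (7) gives
$$\|R\|_2\le C\sqrt\Delta,\qquad\|B\|_2\le C\sqrt h,\qquad|B|\le C\theta^2.\tag{10}$$
Also, with errors $O(\sqrt h)$ in $L^2$,
$$\xi_i+\ell\approx e_i\approx Z_i\,e^{\kappa_s}e^{\mathrm iub\rho_s(\chi_i-\chi_{i-1})}.\tag{11}$$
The factor of $Z_i$ that comes from jumps has mean 1 and modulus $1+O(\varepsilon)$, so its variance is $O(\varepsilon)$. Since $\|\sigma_t-\sigma_s\|_2\le C\sqrt h$, it follows that
$$\|Z_i-Z_i^0\|_2=O(\varepsilon),\qquad Z_i^0=e^{\mathrm iyw_i+y^2/2},\qquad y=ua\sqrt{c_s}.\tag{12}$$

**Step 2: the leading term.** By (6), (10) and (1),
$$\|G(L)-G(\ell)-g_1\Re(V/\ell)\|_2\le C\theta^{-2}\|B\|_2+C\theta^{-4}\|V\|_4^2=o(k^{-1/2}).$$
Put $Y_i=a\sqrt{c_s}\,w_i+b\rho_s(\chi_i-\chi_{i-1})$. By (4), (11) and (12), with errors $o(1)$ in $L^2$,
$$g_1\Re\frac{\xi_i}{\ell}\approx-\frac{2e^{u^2\Sigma_s/2}}{u^2\Sigma_s}\big(\cos uY_i-E'\cos uY_i\big)\approx f_i:=\begin{cases}2y^{-2}(1-e^{y^2/2}\cos yw_i),&\theta_0>0,\\[2pt] Y_i^2/\Sigma_s-1,&\theta_0=0.\end{cases}$$
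Here we used that $a=1$ and $b\to0$ when $\theta_0>0$. Both ends of this display are martingale differences along residue classes modulo $m+2$. Their block averages therefore differ by $o(k^{-1/2})$ in $L^2$. This proves the first part of (9), with
$$\zeta_j=k^{-1/2}\Big(\sum_{\text{block }2j}f_i-\sum_{\text{block }2j-1}f_i\Big).$$

Under $E'$, the sequence $f_i$ is centred, stationary and $(m+1)$-dependent, with bounded moments of every order. This gives the first property.

Up to $o(1)$, $E'\zeta_j^2$ is twice the long-run variance of $f_i$. In the limit, this is a continuous function of $c_s$, $\hat\eta_j$ and, if $\varpi\le1/2$, $\rho_s$. It is clearly positive if $\theta_0>0$, and positive by (H0) if $\varpi<1/2$. In the remaining case it is positive because the terms $c_s(w_i^2-1)$ are uncorrelated with the rest. This gives the second property.

Finally, $\tilde Ef_i$ is an even function of $w_i$, so Lemma 2 gives the third property.

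**Step 3: the consequence of parity.** Expand (4) to first order in the increments of $\kappa$ and $\rho$ since time $s$. Quadratic terms and drifts are $O(h)$ in $L^1$. So is the whole contribution of $\rho$ if $\varpi>3/4$. By (1), each of $\Lambda_i/\ell$ and $\bar\ell/\ell$ therefore has the form
$$1+\theta^2S+o_{L^1}(\theta^4\sqrt\Delta),\qquad S=S'+S''.\tag{13}$$
Here $S'$ and $S''$ are combinations of time averages of martingale increments $X_t-X_s$, with bounded $\mathcal G_{j-1}$-measurable coefficients.

- In $S'$ the coefficients are **real**, and $X$ is the martingale part of $c$ or $\rho$.
- In $S''$ the martingales have bracket density $o(1)$. They come from $\theta^{-2}\Phi$ and from the remainder in (3).

For any variables $S_i$ of this form, I claim that
$$\operatorname{avg}E'[\Re(Z_i-1)\,\Re S_i]=\bar o(\theta^2\sqrt\Delta),\qquad \operatorname{avg}E'[\Im Z_i\,\Im S_i]=o(\sqrt\Delta).\tag{14}$$
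The variables $Z_i-1$ and $Z_i^0-1$ are martingale increments over $I_i$. Their covariance with $X_t-X_s$ therefore involves only the increment of $X$ within $I_i$. That increment has $L^2$ norm $O(\sqrt\Delta)$ for $S'$ and $o(\sqrt\Delta)$ for $S''$. Since $\Im S_i=\Im S_i''$, the second bound follows.

For the first bound, (12) lets us replace $Z_i$ by $Z_i^0$ at a cost $O(\varepsilon\sqrt\Delta)$. Now $\Re Z_i^0-1$ is centred, even in $w_i$, and $O(\theta^2)$ in $L^2$. Apply Cauchy–Schwarz to $S''_i$ and Lemma 2 to $S'_i$. This proves (14).

**Step 4: the conditional mean.** Apply $E'$ to (8) with $z=(V+B)/\ell$.

*The linear term.* We have $E'e_i=E'[Z_i\Lambda_i]$, $E'Z_i=1$ and $E'S_i=0$. So (13) and (14) give
$$g_1E'\Re z=g_1\theta^2\operatorname{avg}\Re E'[(Z_i-1)S_i]+o(\sqrt\Delta)=\bar o(\sqrt\Delta).$$

*The cubic remainder and the terms quadratic in $B$.* By (6) and (10), they contribute
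$$O(\theta^{-6}k^{-3/2}+\theta^{-4}h)=o(\sqrt\Delta).$$

*The terms bilinear in $V$ and $B$.* We make four successive replacements. Each changes the expected product by $o(\theta^4\sqrt\Delta)$.

1. Replace $B/\ell$ by $\bar\ell/\ell-1$. The cost is $O(\|V\|_2\|R\|_2)=O(\sqrt{\Delta/k})$.
2. Replace $V$ by $\tilde EV=\operatorname{avg}(Z_i-1)\ell_{t_{i-1}}$. This is exact.
3. Replace $\ell_{t_{i-1}}$ by $\ell$ in this average. The cost is $O(h)$.
4. Replace $\bar\ell/\ell-1$ by $\theta^2S$, using (13) and the boundedness of $Z_i$.

By (14), what remains is $g_2\theta^2\,\bar o(\theta^2\sqrt\Delta)+g_1\theta^2\,o(\sqrt\Delta)=\bar o(\sqrt\Delta)$.

*The terms quadratic in $V$.* They are determined by $E'[\xi_i\xi_l]$ and $E'[\xi_i\bar\xi_l]$, which vanish for $|i-l|>m+1$. By (11), up to $O(\sqrt h)$ the other values depend only on $i-l$. For $i\ne l$, this follows from $E'[Z_iZ_l]=E'[Z_i\bar Z_l]=1$ and the stationarity and independence of the noise. For $i=l$, use $|e_i|=1$ and the fact that $e_i^2$ is $e_i$ with $u$ doubled. So these terms agree in the two blocks up to $O(\theta^{-4}\sqrt h/k)=o(\sqrt\Delta)$.

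Subtracting the expansions of the two blocks gives $E'D_j=\bar o(\sqrt\Delta)$. This is the second part of (9). ∎

## 5. The null: summing over pairs

From now on norms are unconditional. Call a uniformly bounded array $(\phi_j)$ a *weight* if $\max_jE|\phi_j-\phi(s_j)|\to0$ for a stochastically continuous process $\phi$, which need not be adapted. Products of weights are weights, and so are shifts by $1$ or $M$.

**Lemma 4.** Sum over the pairs in any fixed set of days. Then $M^{-1}\sum\phi_j\to\int\phi(t)dt$ in $L^1$. Suppose also that $U_j$ is bounded in $L^2$ and that $E[U_jU_l]\to0$ as $|j-l|\to\infty$, uniformly in $n$. Then $M^{-1}\sum\phi_jU_j\to0$ in $L^1$.

*Proof.* Approximate $\phi$ in $L^2$, uniformly in time, by a bounded step process on a fixed partition. On each step, $M^{-1}\sum U_j\to0$ in $L^2$. ∎

**Reduction to $\zeta$.** Put $r_j=\sqrt kD_j-\zeta_j$. For $l<j$,
$$kD_jD_l-\zeta_j\zeta_l=r_j\sqrt kD_l+\zeta_jr_l .$$
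By (9), this has $L^2$ norm $o(1)$, and its conditional mean given $\mathcal G_{j-1}$ is $o(\sqrt h)$ in $L^1$. Each $P_j$ is a signed sum of four such products. Split each of the four resulting sums into a martingale and its compensator. This gives, in probability,
$$M^{-1/2}\sum_{\mathcal J}\big(kP_j(D)-P_j(\zeta)\big)\to0,\qquad M^{-1}\sum_{\mathcal J}\big(kP_j(D)-P_j(\zeta)\big)^2\to0 .$$
So we may replace $\sqrt kD$ by $\zeta$ in the numerator and the denominator.

**Variances.** Group the products by their later index to get $\sum_{\mathcal J}P_j(\zeta)=\sum_j\zeta_jA_j$. Except at the first and last pair of each day,
$$A_j=\zeta_{j-1}\ \text{ on odd days},\qquad A_j=\zeta_{j-1}-\zeta_{j-1-M}-\zeta_{j+1-M}\ \text{ on even days}.$$
Expand $P_j(\zeta)^2$ and $A_j^2E'\zeta_j^2$ into monomials. In each one, replace the latest factor $\zeta_l$ or $\zeta_l^2$ by its conditional mean. The errors are weighted martingale differences, so their average vanishes by Lemma 4. The conditional mean is zero or a weight, so we can repeat the step. It follows that both $M^{-1}\sum_{\mathcal J}P_j(\zeta)^2$ and $M^{-1}\sum_jA_j^2E'\zeta_j^2$ converge in probability to
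$$Q=\int_{\text{even days}}(q_t+q_{t-1})^2dt>0 .$$

**Stable convergence.** We use the usual exponential argument for martingales. Let $\Xi_j=M^{-1/2}\zeta_jA_j$ and $v_j=E'\Xi_j^2$. Set both to zero from the first $j$ with $v_1+\dots+v_j>\|Q\|_\infty+1$. This change is predictable and has no effect with probability tending to one. For real $y$, the variables
$$\mathcal E_j=\exp\sum_{l\le j}\big(\mathrm iy\Xi_l+\tfrac12y^2v_l\big)$$
are then uniformly bounded.

Let $X$ be bounded and $\mathcal F_\infty$-measurable, and put $X_t=E[X\mid\mathcal F_t]$. Taylor's formula gives
$$E[X(\mathcal E_j-\mathcal E_{j-1})]=E\Big[\mathcal E_{j-1}(X_{s_{j+1}}-X_{s_j})\big(\mathrm iy\Xi_j-\tfrac12y^2(\Xi_j^2-v_j)\big)\Big]+O(M^{-3/2}).$$
Sum over $j$. The terms linear in $\Xi_j$ total $o(1)$ by the third property in Proposition 3. The quadratic terms total $O(M^{-1/2})$, because $\|\Xi_j^2-v_j\|_2\le C/M$ and $\sum_j\|X_{s_{j+1}}-X_{s_j}\|_2\le C\sqrt M$. Hence
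$$E\big[Xe^{\mathrm iy\sum\Xi_j+y^2Q/2}\big]\to EX .$$
Replacing $X$ by $Xe^{-y^2Q/2}$ shows that $\sum\Xi_j\to\sqrt Q\,N(0,1)$ stably. Dividing by the denominator proves (i). ∎

## 6. The alternative

Since $a=1$ or $b=1$, we have $\pi_n\ge h^{\bar H}$ for some $\bar H<1/2$. By (1), both $k^{-1/2}$ and $\Delta^{1/4}$ are $o(\theta^2\pi_n)$.

**Increment bounds.** Let $r\le t$ lie in one pair. Then $\|\Phi_t-\Phi_r\|_2=o(\theta^2\pi_n)$. For $\varpi>3/8$, this is (c) with $\delta'=\Delta/a^2$ and $\delta=2h$. For $\varpi\le3/8$, it follows from $|\Phi|\le Ca^2\le C\Delta^{1/4}$. Also, $b^2\le\Delta^H=o(\pi_n)$ if $\varpi>(1+H)/2$.

By the Burkholder–Davis–Gundy inequality, a rough integral of index $H$ has increments $O((t-r)^H)$ in every $L^q$. Thus $\|d(r,t)\|_2=o(\pi_n)$ when $t-r\le\Delta$. In general,
$$d(r,t)\le A+A',\qquad\|A\|_q=O(\pi_n)\ \text{ for all }q,\qquad\|A'\|_2=o(\pi_n).$$
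Since $d$ is bounded, $d^2\le2A^2+CA'$, and so $\|d^2\|_2=o(\pi_n)$.

**Linearization.** By these bounds and (3)–(7), with errors $o(\pi_n)$ in $L^2$,
$$G(L)-G(\ell)\approx G(\bar\ell)-G(\ell)\approx g_1\operatorname{avg}\log|\ell_{t_{i-1}}/\ell|\approx\operatorname{avg}\frac{\Sigma_{t_{i-1}}-\Sigma_s}{\Sigma^0_s}.\tag{15}$$
In particular, $\|D_j\|_2=O(\pi_n)$.

**Gaussian approximation.** Extend $\mathbf W$ to negative times by an independent Brownian motion. By [MVN], there is a standard three-dimensional fractional Brownian motion $\mathbf B$ of index $H$ with
$$\mathbf B_t-\mathbf B_s=\int F(r)\,d\mathbf W_r,\qquad F(r)=K_H^{-1}\big((t-r)_+^{H-1/2}-(s-r)_+^{H-1/2}\big).$$
Let $s\ge\sqrt h$ and $s\le t\le s+2h$. Then $\int_{-\infty}^{s-\sqrt h}F^2=O(h^{1+H})=o(h^{2H})$. On the remaining interval, $L^2$-continuity lets us freeze $\sigma^v$ at time $s-\sqrt h$ and take it out of the integral. Hölder's inequality then lets us replace it by $\sigma^v_s$. Hence a rough process satisfies
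$$X_t-X_s=\beta_s^X\cdot(\mathbf B_t-\mathbf B_s)+o_{L^2}(h^H).$$
The Taylor remainder of $f$ is treated as $d^2$ was.

Now take $\mathbf B$ with the dominant index, which is $H$ if $\vartheta>0$ and $H_\rho$ otherwise. Except for the negligible fraction of pairs with $s_j<\sqrt h$, formula (15) becomes
$$D_j/\pi_n=\beta_{s_j}\cdot N_j+o_{L^2}(1).$$
Here $N_j$ is the average, over the first block of the pair, of the increments $\mathbf B_{t_{i-1}+h}-\mathbf B_{t_{i-1}}$ normalized to unit variance.

**The numerator.** The sequence $N_j$ is stationary Gaussian with independent coordinates. Its autocovariance at lag $l$ is
$$r_n(l)=\operatorname{avg}_{i,i'}r\big(2l+(i-i')/p\big),$$
where $r$ is the covariance function of fractional Gaussian noise. The index is below $1/2$, so $r$ is negative on $[1,\infty)$ and tends to zero. Therefore $r_n(1)\le\max_{[1,3]}r<0$, and $r_n(l)\to0$ as $l\to\infty$, uniformly in $n$.

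By the Gaussian fourth-moment formula, Lemma 4 applies to centred products of coordinates of $N_j$ and $N_{j-l}$, for $l\in\{1,M-1,M+1\}$. Hence
$$\frac1{M\pi_n^2}\sum_{\mathcal J}P_j(D)=r_n(1)\int_0^T|\beta_t|^2dt+o_P(1).\tag{16}$$
The numerator is thus negative and of exact order $M\pi_n^2$.

**Proof of (iii).** Since $G$ is bounded, $\sum P_j(D)^2\le C\sum D_j^2=O_P(M\pi_n^2)$. By (16), $-\hat T$ is at least of order $\pi_n\sqrt M$, which tends to infinity. ∎

**Proof of (ii).** Under (M), the bounds (5)–(7) give $|D_j|\le A_j+B_j$, with $\|A_j\|_q\le C_q\pi_n$ for all $q$. Here $B_j$ is the oscillation over pair $j$ of a vector Itô semimartingale with bounded characteristics and jumps. So $E'B_j^2\le Ch$, and $\|B_j\|_r\le Ch^{1/r}\le C\pi_n$ for $r=1/\bar H>2$.

For $l\ne j$, apply conditioning to $B_jB_l$ and Hölder's inequality to the other products. This gives $\|D_jD_l\|_2\le C\pi_n^2$, and hence $\sum P_j(D)^2=O_P(M\pi_n^4)$. By (16), $-\hat T$ is at least of order $\sqrt M$. Conversely, $|\hat T|\le\sqrt{|\mathcal J|}$ by Cauchy–Schwarz. ∎

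## 7. Why the printed statement needs correction

This section is not needed for the proof. Both examples satisfy Assumptions H₁ and U of [CT] as printed.

Take no noise, $T=2$, $u_j=1$ and $c=2+\tanh v$, with $\sigma^v$ constant and nonzero. For every $H'<H$, the rough integral is almost surely $H'$-Hölder, and $\max|V|=O_P(h^{H'})$ by (6). Comparisons below hold in probability, with random constants.

**The rate can fail.** Take no jumps, $H>1/4$ and $0<\varkappa<H-1/4$. Let $\tilde v_t=(t-U)_+^\varkappa$, where $U$ is $\mathcal F_0$-measurable and uniform on $(0,1)$. Then $\|\tilde v_{t+\delta}-\tilde v_t\|_2=O(\delta^{1/2+\varkappa})$, so (H1) holds.

Choose $H'\in(\varkappa,H)$. By (5) and (7), $D_j\asymp h^\varkappa$ for the first two complete pairs after $U$. One day later, $D_j=O_P(h^{H'})$. So one summand $P_j(D)$ has order $h^{2\varkappa}$, which bounds the denominator from below. With (16),
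$$\hat T=O_P(h^{2H-1-2\varkappa})=o_P(h^{-1/2}).$$

**Consistency can fail.** Block-aligned jump compensators are also used, for a different estimator, in [L, Proposition 3.4].

Take $\tilde v=0$ and sampling steps with $\Delta_{n+1}\le\Delta_n^2$. Put
$$y_n(t)=\tfrac32+\tfrac12\sin(\pi t/h_n)1_{\{t\le1\}}.$$
For each $n$, include in $\gamma$ an independent family of symmetric jumps of size $\pm y_n(t)\sqrt{\Delta_n}$, with total rate $n^{-2}/(\Delta_ny_n(t)^2)$. Condition (A) holds because $\sum n^{-2}<\infty$. Family $n$ contributes
$$-n^{-2}\,\frac{1-\cos\big(uy_n\sqrt{\Delta_n/\delta}\big)}{y_n^2\Delta_n/\delta}$$
to $\delta\varphi_t(u/\sqrt\delta)$. This is $O(n^{-2}\delta/\Delta_n)$, and its derivative in $y_n$ is $O(n^{-2}\min(1,\Delta_n/\delta))$.

Its increment at lag $\delta$ is therefore at most
$$Cn^{-2}\min(\delta,\Delta_n)/h_n\le Cn^{-2}\delta^{H''}\qquad\text{for any }H''<1/2 .$$
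Summing over $n$ verifies the printed version of (c).

At stage $n$, the other families contribute a constant plus $O(\sqrt{\Delta_n})$ to $\Phi_t$. Family $n$ contributes $-n^{-2}(1-\cos y_n)/y_n^2$, which has positive derivative in $y_n\in[1,2]$. On day 1, $y_n$ lies above $3/2$ on the first block of each pair and below $3/2$ on the second.

By (5) and (7), uniformly in $j$, $D_j$ is positive and of order $n^{-2}$ on day 1. On day 2 it is $O_P(h_n^{H'})=o_P(n^{-2})$. Every $P_j(D)$ is then positive and of order $n^{-4}$, so $\hat T\to+\infty$ although volatility is rough.
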